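\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,tikz-cd,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{conv}[thm]{Convention}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bfC}{\mathbf{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\mIO}{\mathbb{I}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Match}[2]{\mathsf{M}_{#1}(#2)}
\newcommand{\RMatch}[2]{\mathbf{M}_{#1}(#2)}
\newcommand{\comp}[3]{#1\stackrel{#2}{\blacktriangleleft}#3}
\newcommand{\ket}[1]{\lvert #1\rangle}

\title[Associativity of Rule Composition]{Associativity of Double-Pushout Rule Composition via Subobject Lattices}
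\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Behr and Soboci\'nski that the composition of linear Double-Pushout (DPO) rules along overlaps is associative in every $\cM$-adhesive category with $\cM$-effective unions. The three rules are glued into a single object, whose subobjects form a distributive lattice and may therefore be treated as sets. Composing rules then amounts to taking the union of what they create and the union of what they delete, and the theorem reduces to the associativity of union together with four identities between sets. The Concurrency Theorem, on which the original proof relies, is recovered as a special case, and with it the canonical representation of the rule algebra.
\end{abstract}

\maketitle

\section*{Introduction}

In Double-Pushout (DPO) rewriting~\cite{EEPT06}, a rule is a span of monomorphisms that records what is deleted, what is kept and what is created. Since rules are applied by means of pushouts alone, the theory may be developed in any category whose pushouts are sufficiently like those of sets, notably in adhesive~\cite{LS05} and $\cM$-adhesive~\cite{EGH10} categories.

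Two rules can be composed along a suitable overlap of the output of the first with the input of the second, and the classical \emph{Concurrency Theorem} identifies applications of the composites with two-step derivations. Behr and Soboci\'nski~\cite{BS18,BS20} proved that this composition is \emph{associative}: the ways of composing three rules under one bracketing are in bijection with those under the other, and corresponding composites are isomorphic. Their theorem extends the \emph{rule algebras} of~\cite{BDG16,BDGH16} from multigraphs to $\cM$-adhesive categories.

The proof in~\cite{BS20} starts from the Concurrency Theorem, builds one pair of overlaps from the other, and then shows that a certain pullback is a pushout by analysing four interlocking cubes. The theorem was subsequently extended to rules with conditions~\cite{BKr21}, and it underlies the theory of tracelets~\cite{Behr19,BKo21}. Behr, Harmer and Krivine~\cite{BHK23} gave a modular proof, valid in any double category with certain fibrational properties. Behr, Melli\`es and Zeilberger~\cite{BMZ23} explained associativity through a convolution product of presheaves on such double categories. These two approaches cover further rewriting semantics, but to obtain the DPO theorem from them one must also construct the double category of derivations and verify its lifting and decomposition properties.

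In this paper we:
\begin{itemize}[label=$\triangleright$]
\item describe the composition of two rules, including the condition for it to exist, by unions and differences of sets (Lemma~\ref{lem:comp});
\item prove the associativity theorem of~\cite{BS20} in full, by showing that both bracketings enumerate the same gluings of the three rules (Theorem~\ref{thm:assoc});
\item deduce the Concurrency Theorem by taking one of the three rules to be an identity (Corollary~\ref{cor:concur}).
\end{itemize}
We work directly from the axioms. The van Kampen property is used twice, in two standard lemmas whose proofs we include, and the only result we quote is that every distributive lattice is a lattice of sets. The $\cM$-initial object assumed in~\cite{BS20} is not needed for associativity.

Several of the ingredients are borrowed. Studying a derivation among the subobjects of one object is the method of processes and of subobject transformation systems~\cite{BCHKS06,CHS08,HCE14}, and lattice representation theory was applied to adhesive categories in~\cite{BBCHK11}. Rules were presented as cospans in~\cite{EHP09}. Closest in spirit are the rule diagrams of~\cite{BDGH16}, where multigraph rules are composed with their intermediate items retained, and are only afterwards reduced to a rule. What we add is the description of composites in Lemma~\ref{lem:comp} and the proof of associativity based on it.

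\medskip
\noindent\textbf{Structure of the paper.} Section~\ref{sec:background} contains the categorical background. In Section~\ref{sec:dpo} we recall DPO rule composition, translate it into sets (Section~\ref{sec:sets}) and prove the main theorem (Section~\ref{sec:assoc}). Section~\ref{sec:algebra} draws the consequences for concurrency and for rule algebras, and Section~\ref{sec:conclusion} concludes.

\section{Background: subobjects in \texorpdfstring{$\cM$}{M}-adhesive categories}\label{sec:background}

The material of this section is standard. Our terminology agrees with~\cite{BS20}.

\begin{defi}[\cite{EGH10}]
Let $\cM$ be a class of monomorphisms of a category $\bfC$ that contains the isomorphisms and is stable under composition, pullback and pushout. Then $\bfC$ is \emph{$\cM$-adhesive} if pullbacks and pushouts along $\cM$-morphisms exist and the following \emph{van Kampen (VK) property} holds. Suppose that a commutative cube has a pushout along an $\cM$-morphism as its bottom face, has its vertical arrows in $\cM$, and has pullbacks as its two back faces (those above the span being pushed out). Then its top face is a pushout if and only if its two front faces are pullbacks.

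The category has \emph{$\cM$-effective unions} if, for all $\cM$-morphisms $X\to U\leftarrow Y$ with pullback $X\leftarrow W\to Y$, the induced arrow $X+_W Y\to U$ is in $\cM$.
\end{defi}

\begin{asm}\label{asm}
Throughout, $\bfC$ is an $\cM$-adhesive category with $\cM$-effective unions.
\end{asm}

A \emph{subobject} of $U$ is an isomorphism class of $\cM$-morphisms into $U$. We write $\Sub(U)$ for the poset of subobjects, enlarging the universe if necessary so that it is a set. If $g\circ f\in\cM$ and $g$ is monic, then $f$ is a pullback of $g\circ f$ along $g$, whence $f\in\cM$. In particular, inclusions between subobjects are in $\cM$.

\subsection{Subobjects as sets}

The next two lemmas are due, for adhesive categories, to Lack and Soboci\'nski~\cite{LS05}; compare~\cite{HCE14} for the $\cM$-adhesive setting.

\begin{lem}\label{lem:popb}
The pushout $X\to V\leftarrow Y$ of a span of $\cM$-morphisms $X\leftarrow W\to Y$ is also a pullback.
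\end{lem}
\begin{proof}
Above the corners $W,X,Y,V$ place the objects $W,W,Y,Y$, with vertical arrows $\mathrm{id}_W$, $W\to X$, $\mathrm{id}_Y$ and $Y\to V$. The top face is trivially a pushout, and the back faces are pullbacks because $W\to X$ is monic. By the VK property the front faces are pullbacks, and one of them is the given square.
\end{proof}

\begin{lem}\label{lem:lattice}
$\Sub(U)$ is a distributive lattice. A square of inclusions $W\subseteq X,Y\subseteq V$ in $\Sub(U)$ is a pullback in $\bfC$ if and only if $W=X\cap Y$, and a pushout in $\bfC$ if and only if in addition $V=X\cup Y$.
\end{lem}
\begin{proof}
The meet $X\cap Y$ is the pullback over $U$, which is also the pullback over $V$ since $V\to U$ is monic. The pushout of $X\leftarrow X\cap Y\to Y$ is a subobject of $U$ by effectiveness, and is the join $X\cup Y$ by its universal property. Together with Lemma~\ref{lem:popb}, this gives the claims about squares. Now intersect each corner of the pushout square $X\cap Y\subseteq X,Y\subseteq X\cup Y$ with a subobject $Z$. This yields a cube of inclusions whose four vertical faces are pullbacks. By the VK property its top face is a pushout, so $Z\cap(X\cup Y)=(Z\cap X)\cup(Z\cap Y)$.
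\end{proof}

\begin{thm}[Birkhoff~\cite{Bir33}, Stone~\cite{Sto37}]\label{thm:birkhoff}
Every distributive lattice admits an injective map into a power set that sends binary meets to intersections and binary joins to unions.
\end{thm}
One such map sends an element to the set of prime filters containing it.

\begin{conv}\label{conv:sets}
When working inside an object $U$, we fix such a map for $\Sub(U)$ and identify each subobject with its image. We may then form arbitrary differences and disjoint unions (written $\sqcup$) of these sets. The resulting set is said to \emph{be a subobject} if it lies in the image of $\Sub(U)$.
\end{conv}

For graphs, one may represent a subgraph by its set of vertices and edges. A set is then a subobject exactly when it has no dangling edge.

\subsection{Overlaps}

An \emph{overlap} $\mu$ of objects $X$ and $Y$ is an isomorphism class of spans of $\cM$-morphisms $X\leftarrow M\to Y$, with $X$ and $Y$ held fixed. For each overlap we choose a representative and a pushout $X+_\mu Y$. The overlap of two subobjects is their pullback. The following is the multi-sum property of~\cite{BHK23} in our setting.

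\begin{lem}\label{lem:overlap}
Pairs of $\cM$-morphisms $X\to U\leftarrow Y$ are in bijection with pairs consisting of an overlap $\mu$ of $X$ and $Y$ and an $\cM$-morphism $w\colon X+_\mu Y\to U$. The subobject represented by $w$ is $X\cup Y$.
\end{lem}
\begin{proof}
Given the cospan, let $\mu$ be its pullback and $w$ the induced arrow. It is in $\cM$ by effectiveness and represents $X\cup Y$ by Lemma~\ref{lem:lattice}. Given $(\mu,w)$, restrict $w$ to $X$ and $Y$. The restrictions are in $\cM$, and their pullback is $\mu$ by Lemma~\ref{lem:popb}, since $w$ is monic. The two constructions are mutually inverse.
\end{proof}

\section{Composition of Double-Pushout rules}\label{sec:dpo}

We recall the definitions of~\cite{BS20}, where spans are read from right to left.

\begin{defi}
A \emph{linear rule} is a span of $\cM$-morphisms $p=(O\leftarrow K\to I)$, with \emph{output} $O$ and \emph{input} $I$. An isomorphism of rules is a triple of isomorphisms commuting with the legs.
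\end{defi}

\begin{defi}\label{def:comp}
Let $p_j=(O_j\leftarrow K_j\to I_j)$, $j=1,2$, be linear rules. A \emph{match of $p_2$ into $p_1$} is an overlap $\bm=(I_2\leftarrow M\to O_1)$. It is \emph{admissible}, written $\bm\in\RMatch{p_2}{p_1}$, if there is a diagram
\begin{equation}\label{eq:comp}
\begin{tikzcd}[column sep=1.8em]
O_2\ar[d] & K_2\ar[l]\ar[r]\ar[d] & I_2\ar[dr] & M\ar[l]\ar[r] & O_1\ar[dl] & K_1\ar[l]\ar[r]\ar[d] & I_1\ar[d]\\
O_{21} & \Kb_2\ar[l]\ar[rr] & & N & & \Kb_1\ar[ll]\ar[r] & I_{21}
\end{tikzcd}
\end{equation}
in which all five squares are pushouts. Only the existence of the \emph{pushout complements} $\Kb_2$ and $\Kb_1$ is at issue, and all arrows of the diagram are necessarily in $\cM$. The \emph{composite} is the linear rule
\[
\comp{p_2}{\bm}{p_1}:=(O_{21}\leftarrow K_{21}\to I_{21})\,,
\]
where $K_{21}$ is the pullback of $\Kb_2\to N\leftarrow\Kb_1$.
\end{defi}

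The diagram is unique up to isomorphism, as the proof of Lemma~\ref{lem:comp} will show again. We fix one for each admissible match.

\subsection{Concurrent composition as a union}\label{sec:sets}

We first place the input and the output of a rule in a common object.

\begin{defi}
A \emph{carrier} of a linear rule $p=(O\leftarrow K\to I)$ is a cospan of $\cM$-morphisms $O\to P\leftarrow I$ whose pullback is $p$. When $P$ is a subobject of some object $U$, so that $K=O\cap I$, we define the sets of \emph{created} and of \emph{deleted} items by
\[
P^+:=P\setminus I\,,\qquad P^-:=P\setminus O\,.
\]
\end{defi}

By Lemma~\ref{lem:popb}, every rule has a carrier, namely its pushout. We do not require $P=O\cup I$, so an item may be both created and deleted.

Let $P_2$ and $P_1$ be carriers of $p_2$ and $p_1$. Since $I_2\to P_2$ and $O_1\to P_1$ are monic, we may identify the matches of $p_2$ into $p_1$ with those overlaps of $P_2$ and $P_1$ whose legs factor through $I_2$ and $O_1$. If $P_2$ and $P_1$ are subobjects of $U$, their overlap is thus a match if and only if $P_2\cap P_1\subseteq I_2\cap O_1$, that is,
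\begin{equation}\label{eq:match}
P_2^+\cap P_1=\emptyset=P_2\cap P_1^-\,.
\end{equation}
In words, nothing is used before it is created or after it is deleted.

For a match $\bm$, put $P_{21}:=P_2+_{\bm}P_1$. If $\bm$ is admissible, the arrows from $P_2$ and $P_1$ to $P_{21}$ induce arrows out of the pushouts in~\eqref{eq:comp}, first $N\to P_{21}$ and then
\begin{equation}\label{eq:carrier}
O_{21}\to P_{21}\leftarrow I_{21}\,.
\end{equation}

\begin{lem}[Composition lemma]\label{lem:comp}
Suppose that the carriers $P_2$ and $P_1$ are subobjects of $U$ and that their overlap $\bm$ is a match, so that $P_{21}=P_2\cup P_1$. Then $\bm$ is admissible if and only if the two sets
\[
P_{21}\setminus(P_2^\pm\cup P_1^\pm)
\]
are subobjects. In this case~\eqref{eq:carrier} is a carrier of $\comp{p_2}{\bm}{p_1}$, and
\[
P_{21}^\pm=P_2^\pm\cup P_1^\pm\,.
\]
\end{lem}
\begin{proof}
We have $M=P_2\cap P_1=I_2\cap O_1$, so the pushout $N$ is the subobject $I_2\cup O_1$. Put $R:=I_2\setminus P_1$ and $S:=O_1\setminus P_2$. By~\eqref{eq:match}, $N=O_1\sqcup R=I_2\sqcup S$ and
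\begin{equation}\label{eq:RS}
P_{21}\setminus(P_2^+\cup P_1^+)=I_1\sqcup R\,,\qquad
P_{21}\setminus(P_2^-\cup P_1^-)=O_2\sqcup S\,.
\end{equation}

By Lemma~\ref{lem:lattice}, a pushout complement of $K_1\to O_1\to N$ is a subobject $\Kb_1$ with $\Kb_1\cap O_1=K_1$ and $\Kb_1\cup O_1=N$. The only set satisfying these equations is $K_1\sqcup R$. Since
\[
K_1\sqcup R=(I_1\sqcup R)\cap N\qquad\text{and}\qquad I_1\sqcup R=I_1\cup(K_1\sqcup R)\,,
\]
the pushout complement exists if and only if $I_1\sqcup R$ is a subobject. When it does, we have $I_1\cap\Kb_1=K_1$, so the arrow $I_{21}\to P_{21}$ out of the pushout is in $\cM$ and represents $I_1\cup\Kb_1=I_1\sqcup R$. Moreover $\Kb_1=I_{21}\cap N$.

Symmetrically, $\Kb_2$ exists if and only if $O_2\sqcup S$ is a subobject, and then $O_{21}=O_2\sqcup S$ and $\Kb_2=O_{21}\cap N$. Finally, $O_{21}\cap I_{21}\subseteq(O_2\cap I_1)\cup R\cup S\subseteq N$, whence
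\[
K_{21}=\Kb_2\cap\Kb_1=O_{21}\cap I_{21}\,.
\]
Thus~\eqref{eq:carrier} is a carrier of the composite, and~\eqref{eq:RS} gives the formula for $P_{21}^\pm$.
\end{proof}

The lemma applies to every match, by taking $U=P_{21}$. From now on, composites are equipped with the carrier~\eqref{eq:carrier}, which was defined without reference to $U$.

\begin{exa}
In the category of graphs, let $p_1$ create a vertex $v$, so that $P_1=P_1^+=\{v\}$. If $p_2$ deletes $v$, the composite is the empty rule, but its carrier still contains $v$. If instead $p_2$ is the identity rule on $v$ together with a loop $e$, then $P_{21}\setminus(P_2^+\cup P_1^+)=\{e\}$ is not a subgraph, and the match is not admissible.
\end{exa}

\subsection{The associativity theorem}\label{sec:assoc}

\begin{thm}[DPO associativity~\cite{BS20}]\label{thm:assoc}
Let $p_1,p_2,p_3$ be linear rules in a category satisfying Assumption~\ref{asm}. There is a bijection between the pairs of admissible matches $(\bm_{21},\bm_{3(21)})$ and the pairs of admissible matches $(\bm_{32},\bm_{(32)1})$, under which
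\[
\comp{p_3}{\bm_{3(21)}}{\Bigl(\comp{p_2}{\bm_{21}}{p_1}\Bigr)}\;\cong\;
\comp{\Bigl(\comp{p_3}{\bm_{32}}{p_2}\Bigr)}{\bm_{(32)1}}{p_1}\,.
\]
\end{thm}
\begin{proof}
Choose a carrier $P_j$ of each $p_j$. A \emph{gluing} is an object $U$ with $\cM$-morphisms $P_j\to U$ such that $U=P_3\cup P_2\cup P_1$. Gluings are taken up to isomorphisms commuting with these three arrows. We show that the two bracketings enumerate the same gluings.

\smallskip
\noindent\textbf{Step 1: gluings are pairs of overlaps.}
Apply Lemma~\ref{lem:overlap} twice. Triples of $\cM$-morphisms $P_j\to U$ correspond to triples $(\mu,\nu,w)$, where $\mu$ is an overlap of $P_2$ and $P_1$, $\nu$ is an overlap of $P_3$ and $P_2+_\mu P_1$, and
\[
w\colon P_3+_\nu(P_2+_\mu P_1)\to U
\]
is in $\cM$. Such a triple is a gluing exactly when $w$ is invertible. Hence gluings are in bijection with the pairs $(\mu,\nu)$. Likewise they are in bijection with the pairs $(\mu',\nu')$ of an overlap of $P_3$ and $P_2$ and an overlap of $P_3+_{\mu'}P_2$ and $P_1$. The pairs of admissible matches in the statement are among the pairs $(\mu,\nu)$ and $(\mu',\nu')$, respectively.

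\smallskip
\noindent\textbf{Step 2: the conditions for admissibility.}
Fix a gluing $U$, write $P_{ji}=P_j\cup P_i$, and define the sets
\[
I:=U\setminus(P_3^+\cup P_2^+\cup P_1^+)\,,\qquad O:=U\setminus(P_3^-\cup P_2^-\cup P_1^-)\,.
\]
Consider the conditions
\begin{enumerate}[leftmargin=4em]
\item[(a)] $P_j^+\cap P_i=\emptyset=P_j\cap P_i^-$ for all $j>i$;
\item[(b)] $I$ and $O$ are subobjects;
\item[(c$_{ji}$)] the two sets $P_{ji}\setminus(P_j^\pm\cup P_i^\pm)$ are subobjects.
\end{enumerate}
By~\eqref{eq:match} and Lemma~\ref{lem:comp}, $\mu$ is an admissible match if and only if (a) holds for $(j,i)=(2,1)$ and (c$_{21}$) holds. Suppose that it is. Then $P_{21}$ is a carrier of the composite, with $P_{21}^\pm=P_2^\pm\cup P_1^\pm$. So, by~\eqref{eq:match}, $\nu$ is a match if and only if (a) holds for $(3,1)$ and $(3,2)$. By Lemma~\ref{lem:comp} this match is admissible if and only if (b) holds, and the composite is then $(O\leftarrow O\cap I\to I)$.

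Thus $(\mu,\nu)$ is a pair of admissible matches exactly when (a), (b) and (c$_{21}$) hold. In the same way, $(\mu',\nu')$ is a pair of admissible matches exactly when (a), (b) and (c$_{32}$) hold, and the composite is again $(O\leftarrow O\cap I\to I)$.

\smallskip
\noindent\textbf{Step 3: the conditions (c$_{21}$) and (c$_{32}$) are redundant.}
Assume (a). Then $P_3^+$ is disjoint from $P_{21}$ and $P_1^-$ is disjoint from $P_{32}$. Also, $P_1$ contains $P_1^+$ and is disjoint from $P_3^+\cup P_2^+$, so $I\cup P_1=U\setminus(P_3^+\cup P_2^+)$. Symmetrically, $O\cup P_3=U\setminus(P_2^-\cup P_1^-)$. Therefore
\begin{align*}
P_{21}\setminus(P_2^+\cup P_1^+)&=P_{21}\cap I\,, &
P_{21}\setminus(P_2^-\cup P_1^-)&=P_{21}\cap(O\cup P_3)\,,\\
P_{32}\setminus(P_3^-\cup P_2^-)&=P_{32}\cap O\,, &
P_{32}\setminus(P_3^+\cup P_2^+)&=P_{32}\cap(I\cup P_1)\,.
\end{align*}
If (b) holds, all four right-hand sides are subobjects. Hence both kinds of pairs of admissible matches are in bijection with the gluings that satisfy (a) and (b), and both have the composite $(O\leftarrow O\cap I\to I)$.
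\end{proof}

The bijection is explicit. Given $(\bm_{21},\bm_{3(21)})$, form $U$ by two pushouts. Then $\bm_{32}$ has apex $P_3\cap P_2$, and $\bm_{(32)1}$ has apex $(P_3\cup P_2)\cap P_1$.

\section{From associativity to concurrency and rule algebras}\label{sec:algebra}

We now recover the remaining general results of~\cite{BS20} on composition.

\begin{defi}
An \emph{admissible match} of $p=(O\leftarrow K\to I)$ in an object $X$, written $m\in\Match{p}{X}$, is an $\cM$-morphism $m\colon I\to X$ such that $K\to I\to X$ has a pushout complement $K\to\Kb\to X$. The \emph{result} $p_m(X)$ is the pushout of $O\leftarrow K\to\Kb$.
\end{defi}

\begin{cor}[Concurrency Theorem]\label{cor:concur}
Let $p_1,p_2$ be linear rules and $X$ an object. There is a bijection between
\begin{enumerate}[label=\textup{(\Roman*)}]
\item pairs $m_1\in\Match{p_1}{X}$, $m_2\in\Match{p_2}{X_1}$, where $X_1=(p_1)_{m_1}(X)$, and
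\item pairs $\bm\in\RMatch{p_2}{p_1}$, $n\in\Match{q}{X}$, where $q=\comp{p_2}{\bm}{p_1}$,
\end{enumerate}
under which $(p_2)_{m_2}(X_1)\cong q_n(X)$.
\end{cor}
\begin{proof}
In Definition~\ref{def:comp}, call a match \emph{total} if $M\to I_2$ is invertible. A total match is just an $\cM$-morphism $m\colon I_2\to O_1$. For such a match $N=O_1$ and $\Kb_1=K_1$. So it is admissible exactly when $m\in\Match{p_2}{O_1}$, and then $O_{21}=(p_2)_m(O_1)$. Furthermore,~\eqref{eq:RS} gives $I_{21}=I_1\sqcup(I_2\setminus P_1)$, so an admissible match is total exactly when $I_{21}=I_1$ as subobjects.

Apply Theorem~\ref{thm:assoc} to $p_2$, $p_1$ and the identity rule $p_0=(X\leftarrow X\to X)$. The pairs (I) are the pairs $(\bm_{10},\bm_{2(10)})$ in which both matches are total. The pairs (II) are the pairs $(\bm_{21},\bm_{(21)0})$ in which the second match is total. In the corresponding gluing we have $X\subseteq I_{10}\subseteq I$, so each of these two conditions says that $I=X$. The bijection therefore restricts as required, and both results are isomorphic to $O$.
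\end{proof}

\begin{defi}[\cite{BS20}]
Suppose that all the sets $\RMatch{q}{p}$ are finite.\footnote{This is what is needed for the sums to be defined. It covers the sets $\Match{p}{X}$ too, by the preceding proof. The construction in~\cite{BS20} is stated for categories in which each object has finitely many subobjects, where finiteness of the sums must still be required: the regular $\mathbb{Z}$-set has two subobjects, but infinitely many overlaps with itself.} The \emph{rule algebra} $\cR_\bfC$ is the real vector space with basis the isomorphism classes $\delta(p)$ of linear rules. Its product, and its \emph{canonical representation} $\rho$ on the vector space with basis the isomorphism classes $\ket{X}$ of objects, are defined by linear extension of
\[
\delta(q)*\delta(p):=\sum_{\bm\in\RMatch{q}{p}}\delta\bigl(\comp{q}{\bm}{p}\bigr)\,,\qquad
\rho(\delta(p))\ket{X}:=\sum_{m\in\Match{p}{X}}\ket{p_m(X)}\,.
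\]
An object $\mIO$ is \emph{$\cM$-initial} if each object receives exactly one monomorphism from $\mIO$, and this monomorphism is in $\cM$.
\end{defi}

\begin{cor}
The algebra $\cR_\bfC$ is associative and $\rho$ is a homomorphism of algebras. If $\mIO$ is $\cM$-initial, then $\delta(\mIO\leftarrow\mIO\to\mIO)$ is a unit, and $\rho$ maps it to the identity.
\end{cor}
\begin{proof}
The first two claims follow by summing over the bijections of Theorem~\ref{thm:assoc} and Corollary~\ref{cor:concur}. Any $\cM$-morphism $M\to\mIO$ is invertible, since $\mIO\to M\to\mIO$ must be the identity. Hence $\mIO$ has exactly one overlap with any object. For this overlap, and with the identity rule on $\mIO$ as either factor, the bottom row of~\eqref{eq:comp} consists of the other rule and two identities. So the match is admissible and the composite is the other rule. Similarly, the identity rule on $\mIO$ has exactly one admissible match in $X$, with result $X$.
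\end{proof}

\section{Conclusion and Outlook}\label{sec:conclusion}

A composite of three linear DPO rules is given by a gluing of their carriers subject to two conditions, neither of which mentions a bracketing: nothing is used before it is created or after it is deleted, and removing all created items, or all deleted items, leaves a subobject. Associativity, the Concurrency Theorem and the canonical representation of the rule algebra all follow from this description.

The argument depends on rules being linear and on every square of a derivation being a pushout. We have not treated non-linear rules or Sesqui-Pushout rewriting, for which we refer to the double-categorical framework of~\cite{BHK23,BMZ23}. It would be interesting to know whether linear Sesqui-Pushout composition has an equally direct description in terms of subobjects.

\end{document}
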